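\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[The bootstrap particle filter in tracking models]{Recurrence threshold and polynomial ergodicity of the bootstrap particle filter in tracking models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the bootstrap particle filter with a fixed number $N$ of particles keeps track of the signal in the standard linear Gaussian models of target tracking. For the constant velocity model in $n$ space dimensions, the error is positive recurrent if, and only if, $N$ satisfies an explicit inequality, which involves neither the observation noise nor the resampling scheme. For the integrated Wiener process the least such $N$ is $6$ on the line, $20$ in the plane, and $e^{n+o(n)}$ in general. Above the threshold the stationary error has a power tail, and convergence is polynomial. On the line we find the exact rates in total variation and in the Wasserstein distances. Lastly, for the local linear trend model, and for scalar models of order at least three, we show that the filter loses the signal almost surely for every $N$.
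\end{abstract}

\maketitle

\section{Introduction}

A central question about a particle filter is whether a fixed number of particles can follow the signal for ever. In this article we study it for the bootstrap filter \cite{GSS} in polynomial trend models, the basic models of target tracking and of structural time series \cite{BLK,Harvey}.

Fix integers $d\ge1$ (the order of the model), $n\ge1$ (the space dimension) and $N\ge2$. A state $z\in(\R^n)^d$ has components $[z]_1,\dots,[z]_d\in\R^n$, which represent position, velocity, and so on. Let $A$ be an upper triangular $d\times d$ matrix with $A_{jj}=A_{j,j+1}=1$, acting on these components. Let $Q=(q_{ij})$ be a positive semidefinite $d\times d$ matrix with $q_{11}>0$ and $q_{dd}>0$, and let $r>0$. The signal and the observations are
\[
X_t=AX_{t-1}+W^0_t,\qquad Y_t=[X_t]_1+V_t .
\]
Here and below $W^0_t,\dots,W^N_t\sim\mathcal N(0,Q\otimes I_n)$ and $V_t\sim\mathcal N(0,rI_n)$, $t\ge1$, are all independent.

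Given particles $\xi^1_{t-1},\dots,\xi^N_{t-1}$, the filter forms proposals and normalized weights
\[
\tilde\xi^i_t=A\xi^i_{t-1}+W^i_t,\qquad w^i_t\propto\exp\bigl(-|Y_t-[\tilde\xi^i_t]_1|^2/2r\bigr).
\]
It then draws $\xi^1_t,\dots,\xi^N_t$ from the proposals by a fixed randomized rule which depends only on the weights. We assume only that the rule is unbiased: proposal $i$ receives $Nw^i_t$ copies on average. This covers multinomial, residual, stratified and systematic resampling.

By linearity, the errors $e^i_t=\xi^i_t-X_t$ form a Markov chain $e_t=(e^1_t,\dots,e^N_t)$, whose kernel we denote by $P$. We write $\bar e=N^{-1}\sum_i[e^i]_1$ for the position error of the particle mean. We say that the filter \emph{loses track} almost surely (in probability) if $\min_i|e^i_t|\to\infty$ almost surely (in probability) for every initial configuration.

The model is observable and controllable, so the Kalman filter has a convergent covariance and an error which is bounded in probability. A particle filter that loses track therefore ends up at the largest possible bounded-Lipschitz distance from the exact filter.

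\subsection{Summary of the results}

We begin with the constant velocity model, $d=2$. Let $m_N>0$ and $\omega_N\in(0,1]$ be the mean and the variance of the maximum of $N$ independent standard normal variables. Define
\begin{equation}\label{lambda}
\lambda=m_N^2\,q_{12}+(1-\omega_N)\frac{q_{12}^2}{2q_{11}}-n\,q_{22},
\end{equation}
and
\[
\sigma_-^2=2q_{22}-(1-\omega_N)\frac{q_{12}^2}{q_{11}},\qquad
\sigma_+^2=\begin{cases}\sigma_-^2,&n=1,\\ 2q_{22},&n\ge2.\end{cases}
\]
Note that $q_{22}\le\sigma_-^2\le\sigma_+^2\le2q_{22}$.

\begin{thm}\label{T1}
Let $d=2$ and $q_{12}>0$.
\begin{enumerate}
\item[(i)] If $\lambda>0$, then $(e_t)$ is positive Harris recurrent.
\item[(ii)] If $\lambda\le0$, then $(e_t)$ has no invariant probability measure, and the filter loses track in probability.
\item[(iii)] If $3\lambda\ge-\sigma_-^2$, then $(e_t)$ is Harris recurrent. If $3\lambda<-\sigma_+^2$, then the filter loses track almost surely.
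\end{enumerate}
\end{thm}

The threshold between (i) and (ii) is exact in every dimension, and for $n=1$ so is the one in (iii). Since $m_N^2\sim2\log N$, the least $N$ with $\lambda>0$ satisfies $\log N\sim nq_{22}/(2q_{12})$ as $n\to\infty$.

The next theorem describes the stable regime. We denote by $\mathcal W_p$ the $L^p$-Wasserstein distance on $(\R^{2n})^N$.

\begin{thm}\label{T2}
Let $d=2$, $q_{12}>0$ and $\lambda>0$. Let $\pi$ be the invariant probability measure, and put $\beta=3\lambda/\sigma_+^2$ and $\beta'=3\lambda/\sigma_-^2$. The following hold, with positive constants which in \textup{(ii)} and \textup{(iii)} may depend on $e$ and $p$.
\begin{enumerate}
\item[(i)] $c\,s^{-\beta'}\le\pi(|\bar e|>s)\le C\,s^{-\beta}$ for all $s\ge1$.
\item[(ii)] For every $e$, every $p\in[1,\beta)$ and all $t\ge1$,
\[
\|P^t(e,\cdot)-\pi\|_{\TV}\le C\,t^{-\beta},\qquad
\mathcal W_p\bigl(P^t(e,\cdot),\pi\bigr)\le C\,t^{1-\beta/p}.
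\]
\item[(iii)] If $n=1$, then $\beta=\beta'$, and the reverse inequalities in \textup{(ii)} hold with $c$ in place of $C$. For every $n$, $\|P^t(e,\cdot)-\pi\|_{\TV}\ge c\,t^{-3\beta'}$ for large $t$.
\end{enumerate}
\end{thm}

Thus no number of particles makes the filter forget its initial state geometrically fast, or keeps all moments of its error bounded.

The mechanism is as follows. When the error is large, resampling keeps only the proposal that moved furthest towards the target. This pulls the position back by a constant amount in each step. Through the correlation $q_{12}$ it also pulls on the velocity, so the error behaves like an oscillator with a restoring force of constant size. Selection removes energy from the oscillator at a constant rate, the noise adds energy at a constant rate, and $\lambda$ is the difference. For $n=1$ the energy behaves on long time scales like a squared Bessel process.

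\subsection{Models in which the filter always loses track}

If the correlation is absent, or the order is higher, then adding particles does not help.

\begin{thm}\label{T3}
Let $d\ge2$. For every $N\ge2$, the filter loses track almost surely in each of the following cases:
\[
\textup{(i) } q_{1d}=0;\qquad \textup{(ii) } n=1 \text{ and } q_{1d}<0;\qquad \textup{(iii) } n=1\text{ and } d\ge3 .
\]
\end{thm}

In these cases the bootstrap filter is not consistent uniformly in time, even in time average. For $d=1$ the error is always positive recurrent (see Section~\ref{S3}). Hence Theorems \ref{T1} and \ref{T3} complete the recurrence classification for scalar polynomial trend models.

\subsection{Literature review}

Time-uniform error bounds for particle filters go back to Del Moral and Guionnet \cite{DG}, and rest on strong mixing conditions. Under such conditions the particle system itself forgets its initial state geometrically \cite{KLSV}. For ergodic signals on non-compact spaces, van Handel \cite{vH} reduced time-average consistency to tightness of the particles. He verified tightness for two classes of geometrically ergodic signals, and posed it as an open problem under weaker assumptions. Whiteley \cite{Wh} and Douc, Moulines and Olsson \cite{DMO} control the asymptotic variance uniformly in time; there the limit $N\to\infty$ is taken first. Uniform approximations for non-ergodic signals are obtained in \cite{OR,HC} by means of truncation. Gerber \cite{Ge} shows that large errors occur almost surely at some times, while our results also concern typical times.

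The closest earlier work is that of Caffarel, Del Moral and de Montella \cite{CDM} on diffusion Monte Carlo. They prove uniform estimates under a Lyapunov condition on the mutation, and divergence for every $N$ in a harmonic oscillator model with unstable linear mutation. See \cite{DMG,Ly} for recent work on such Feynman--Kac models. Tracking models lie between these two regimes, since $A$ has spectral radius one and a nontrivial Jordan block. To our knowledge it was not known, for any $N$, whether the error of the unmodified filter is tight in the constant velocity model. The known exponential requirement on $N$ in high dimension \cite{BLB} concerns the collapse of the weights in a single step.

Several ideas in the proofs are borrowed. The constant $m_N$ is the progress coefficient of evolution strategies \cite{Be}. Power functions are the standard test functions for Lamperti's problem \cite{La,MPW}. A threshold governed by a Bessel-like energy was found for an oscillator chain by Hairer \cite{Ha}. The instability of relay feedback of order at least three is classical \cite{An}. Our lower bounds on the rates compare the tail of $\pi$ with the tail at time $t$. This method is due to Hairer \cite{Ha} for total variation, and to Sandri\'c, Arapostathis and Pang \cite{SAP} for Wasserstein distances.

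\subsection{Organization of the article}

Section~\ref{S2} contains the proofs, with the lemmas they require. Section~\ref{S3} treats the usual tracking models, and Section~\ref{S4} lists the questions that we leave open.

\section{Proofs of the main results}\label{S2}

The positive constants $c,C$ may depend on the model and on $N$, and may change from line to line. A random variable is \emph{light} if each of its moments is bounded uniformly in the starting point. An event depending on a large parameter $u$ is \emph{negligible} if its probability is $O(u^{-p})$ for every $p$, uniformly in the starting points considered. Such events can be discarded from expectations of variables whose moments grow at most polynomially in $u$, and we do so without comment. We write $\hat x=x/|x|$, and let $\hat0$ be the first coordinate vector.

A configuration $e$ is \emph{collapsed} if $e^1=\dots=e^N$. We then identify it with the prediction $z=Ae^1$.

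\begin{lem}\label{L1}
Let $K\ge1$.
\begin{enumerate}
\item[(i)] Start from $e$, and let $j$ satisfy $|[Ae^j]_1|\le\min_i|[Ae^i]_1|+K$. Given $W^0_1$ and $W^j_1$ of norm at most $K$, the first resampling returns $N$ copies of proposal $j$ with probability at least $c_K>0$.
\item[(ii)] Let $k\ge d$. Uniformly over $e$ with $\min_i|e^i|\le K$, the measure $P^k(e,\cdot)$ dominates a positive multiple of Lebesgue measure on the collapsed configurations with $|z|\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $p^i=[Ae^i]_1$ and let $K'>4K+2$. With a positive probability that depends only on $K'$, we have $|V_1|\le1$ and $\ip{\hat p^i}{[W^i_1]_1}\ge K'$ for all $i\ne j$. Then proposal $j$ has position within $|p^j|+2K+1$ of $Y_1$, and the others are at distance at least $|p^j|+K'-2K-1$. For large $K'$ this gives $w^i_1\le1/(2N^2)$ for $i\ne j$. The expected number of copies of the other proposals is then at most $1/2$.

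(ii) Apply (i) $k$ times with a large constant $K''$, beginning with a particle $e^j$ of norm at most $K$. Then $P^k(e,\cdot)$ dominates a multiple of the law of
\[
A^{k+1}e^j+\sum_{t=1}^kA^{k-t+1}(W^j_t-W^0_t),
\]
restricted to noises of norm at most $K''$. The last column of $Q$ is a cyclic vector for $A$, because $q_{dd}>0$. So the sum is a surjective linear function of the noises. For large $K''$ the restricted law has a density bounded below on $\{|z|\le K\}$.
\end{proof}

In particular $(e_t)$ is irreducible and aperiodic. Let $\tau\ge1$ be the first time at which it is collapsed. By Lemma~\ref{L1}(i), $\tau$ has a geometric tail, uniformly in $e_0$. Each particle $e^i_t$ descends from an initial particle $e^{i'}_0$, and we put
\[
\zeta=\tau+\max_{1\le t\le\tau}\max_i\bigl|Ae^i_t-A^{t+1}e_0^{i'}\bigr| .
\]
The second term is at most $C\tau^d\max_{t\le\tau,\,i}|W^i_t|$, so $\zeta$ is light. We call the stretches between successive collapsed times \emph{blocks}, and write $(Z_k)$ for the chain observed at those times. Each block has its own variables $\tau_k\le\zeta_k$, and
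\begin{equation}\label{block}
|Z_k-A^{\tau_k}Z_{k-1}|\le\zeta_k .
\end{equation}

We compare $(Z_k)$ with the \emph{ideal chain} $(z_k)$. From a state $z$ with position $x$, it moves to $z'=A(z+W^I-W^0)$, where $I\in\{1,\dots,N\}$ minimizes $\ip{\hat x}{[W^i]_1}$. Regressing $W^i$ on $\ip{\hat x}{[W^i]_1}$ gives
\begin{equation}\label{ideal}
z'=A(z-b\otimes\hat x+\varepsilon),\qquad b_j=m_Nq_{1j}/\sqrt{q_{11}},
\end{equation}
where $\varepsilon$ is centered and uniformly sub-Gaussian. We write $a=b_d$. The component $[\varepsilon]_d$ has covariance
\begin{equation}\label{cov}
\Sigma(x)=2q_{dd}I_n-(1-\omega_N)\frac{q_{1d}^2}{q_{11}}\,\hat x\hat x^{\top}.
\end{equation}
Its projection on $\hat x^\perp$ is Gaussian, and all of it is Gaussian if $q_{1d}=0$.

When $n=1$, the \emph{free flight} is the linear recursion obtained from \eqref{ideal} by freezing $\hat x=1$. From $x>0$ it agrees with the ideal chain up to and including the first negative position.

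For either chain, $x_k$ denotes the position at step $k$. Put $g(x)=(1+|x|)^{-3/4}$.

\begin{lem}\label{L2}
Start from a collapsed state $z$, and let $F$ be the event that the first resampling does not return $N$ copies of proposal $I$. Then $\E[\eta\one_F]\le Cg(x)$ for every light $\eta\ge0$. In particular, there is $C_0$ with the following property. For any stopping time $\theta$ of the ideal chain, the two chains can be coupled so as to agree up to step $\theta$, except with probability $C_0\,\E\sum_{k<\theta}g(x_k)$.
\end{lem}

\begin{proof}
Let $G$ be the gap between the two smallest values of $\ip{\hat x}{[W^i]_1}$, and let $B=|V|+\max_{0\le i\le N}|W^i|$. For $i\ne I$ we have $w^i/w^I\le\exp(-(2|x|G-4B^2)/2r)$. Also $\PP(G\le y)\le Cy$. If $|x|$ is large, $G>|x|^{-7/8}$ and $B\le|x|^{1/32}$, then $w^i\le\exp(-|x|^{1/8}/2r)$ for $i\neq I$. Hence $\PP(F)\le C(1+|x|)^{-7/8}$, and H\"older's inequality gives the first claim. For the second, drive both chains by the same noise and sum over the first step at which they differ.
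\end{proof}

Next we construct regeneration times, following \cite{MTY}. Let $\cC$ be a bounded set of collapsed configurations with nonempty interior, and let $\nu$ be normalized Lebesgue measure on it. By Lemma~\ref{L1}(ii), there is $p_0>0$ such that $P^k(e,\cdot)\ge p_0\nu$ for $e\in\cC$ and $k\in\{d,d+1\}$.

Whenever the chain is at a point $e\in\cC$ and no attempt is in progress, we start an \emph{attempt}. We choose $k\in\{d,d+1\}$ by a fair coin, and run the chain for $k$ steps, to $e'$ say. The attempt succeeds with probability $p_0\frac{d\nu}{dP^k(e,\cdot)}(e')$, and its end is then a regeneration time. Given the past and $k$, success has probability $p_0$, and on success $e'$ has law $\nu$.

The regeneration times thus form a delayed, possibly terminating, renewal process. Let $R$ be the first of them. Its law under $\PP_\nu$ charges $d$ and $d+1$, so it is aperiodic. With $r_j=\PP_e(j\text{ is a regeneration time})$,
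\begin{equation}\label{renew}
P^t(e,\cdot)=\PP_e(e_t\in\cdot,\,R>t)+\sum_{j=1}^tr_j\,\PP_\nu(e_{t-j}\in\cdot,\,R>t-j).
\end{equation}
If $\mu=\E_\nu R<\infty$, the renewal theorem shows that $\nu P^t$ converges to
\begin{equation}\label{pi}
\pi=\mu^{-1}\sum_{k\ge0}\PP_\nu(e_k\in\cdot,\,R>k),
\end{equation}
which is therefore invariant.

\begin{lem}\label{L3}
\textup{(i)} If there is no invariant probability measure, then the filter loses track in probability.

\textup{(ii)} Suppose that, on a nonempty open set of collapsed starting points, the probability of visiting $\cC$ only finitely often is bounded below by a positive constant. Then the filter loses track almost surely.
\end{lem}

\begin{proof}
(i) Here $\mu=\infty$, so $r_j\to0$. An attempt starts at time $t$ with probability at most $2r_{t+d}/p_0$. If $e_t\in\cC$, then an attempt started in $[t-d,t]$. Hence $\PP_e(e_t\in\cC)\to0$, and Lemma~\ref{L1}(ii) gives $\PP_e(\min_i|e^i_t|\le K)\to0$.

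(ii) Consider the event that $\min_i|e^i_t|\le K$ infinitely often. By Lemma~\ref{L1}(ii), on this event $\cC$ is almost surely visited infinitely often. By the same lemma, the conditional probability of only finitely many visits does not tend to zero on it. L\'evy's zero-one law shows that the event is null.
\end{proof}

Until the proof of Theorem~\ref{T3}, we assume that $d=2$ and $q_{12}>0$. Thus $a>0$ and $ab_1=m_N^2q_{12}$. We write $z=(x,v)$, and define the energy
\[
H(z)=H_{\hat x}(z),\qquad\text{where}\quad H_s(z)=1+\tfrac12\bigl|v-\tfrac a2s\bigr|^2+a\ip sx .
\]
An ideal step reads $v'=v-a\hat x+[\varepsilon]_2$ and $x'=x-b_1\hat x+[\varepsilon]_1+v'$. Expanding the square, we obtain
\begin{equation}\label{dH}
H(z')-H(z)=\ip v{[\varepsilon]_2}+\tfrac12|[\varepsilon]_2|^2-ab_1+a\ip{\hat x}{[\varepsilon]_1-\tfrac12[\varepsilon]_2}+J,
\end{equation}
where
\begin{equation}\label{J}
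J=H_{\hat x'}(z')-H_{\hat x}(z')=\tfrac a4(|x'|-|x|)\,|\hat x'-\hat x|^2+\tfrac a2\ip{\hat x'-\hat x}{[\varepsilon]_1-b_1\hat x}.
\end{equation}
By \eqref{cov}, the terms of \eqref{dH} other than $J$ have total mean $-\lambda$.

Let $u$ be large, $|v|\le3u$ and $a|x|\le u^2$. Put $\varphi(x)=\min(1,u/|x|)$ and $j(z)=\E J$. Since $|\hat x'-\hat x|\le2\min(1,|x'-x|/|x|)$, each $L^p$ norm of $J$ is $O(u\varphi^2+\varphi)$, and so is $j(z)$. By \eqref{block}, one block changes $H$ by $O(u\zeta^2)$ and $\ip xv$ by $O(u^2\zeta^2)$. Lemma~\ref{L2} therefore gives
\begin{align}
\Delta(z):=\E_zH(Z_1)-H(z)&=-\lambda+j(z)+O\bigl(ug(x)\bigr),\label{m1}\\
\operatorname{Var}_zH(Z_1)&=\ip v{\Sigma(x)v}+O\bigl(u+u^2\varphi(x)^2+u^2g(x)\bigr),\label{m2}\\
\E_z\ip{x_1}{v_1}-\ip xv&=|v|^2-a|x|+O\bigl(u+u^2g(x)\bigr).\label{m3}
\end{align}
Set
\[
L=u^{7/4},\qquad \ell=\lceil9u^{3/4}\rceil,\qquad \kappa=1/200 .
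\]
For $|x|>L$ we have $\Delta+\lambda=O(u^{-5/16})$, and the errors in \eqref{m2} and \eqref{m3} are $O(u)$. For $|x|\le L$ these two errors are $O(u^2)$. It remains to control $\Delta$ near the target. One passage can change the energy by order $u$, which is as much as the drift does in a whole oscillation, so a cancellation is needed.

Call a block \emph{regular} if $\zeta_k\le u^\kappa$, and an ideal step regular if $|z'-Az|\le u^\kappa$. Outside a negligible event, the first $u^2$ steps of either chain are regular.

Suppose that $|x_0|\le L$ and $u/2\le|v_0|\le2u$. Along a regular path with $k\le u^{1-2\kappa}$ we have $|v_k-v_0|\le u^{1-\kappa}$. So $\ip{x_k}{\hat v_0}$ increases by at least $u/4$ in each step. It follows that
\begin{equation}\label{sep}
|x_k|>L\qquad\text{for }\ell\le k\le u^{1-2\kappa}.
\end{equation}
It also follows that the $i$-th smallest of the numbers $|x_k|$, $k<\ell$, is at least $\lfloor(i-1)/2\rfloor u/4$. With $\varrho=\min_{k<\ell}|x_k|$, summation gives, for either chain,
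\begin{equation}\label{sums}
\sum_{k<\ell}g(x_k)\le2g(\varrho)+Cu^{-9/16},\qquad
\sum_{k<\ell}|j(x_k,v_k)|\le Cu\min(1,u/\varrho)+C\log u .
\end{equation}
In particular, $\sum_{k<\ell}|\Delta(Z_k)+\lambda|=O(u)$ on regular paths.

\begin{lem}\label{L4}
If $L/2\le|x|\le L$ and $u/2\le|v|\le2u$, then
\[
\E_z\sum_{k<\ell}\bigl(\Delta(Z_k)+\lambda\bigr)=O(u^{15/16}).
\]
\end{lem}

\begin{proof}
It suffices to show that the ideal chain satisfies
\begin{equation}\label{goal}
\E g(\varrho)=O(u^{-1/16}),\qquad \E\sum_{k<\ell}j(z_k)=O(u^{15/16}).
\end{equation}
Indeed, by \eqref{sums} and Lemma~\ref{L2}, the two chains then agree for $\ell$ steps except with probability $O(u^{-1/16})$. When they disagree, the sums of $|j|$ and of $ug$ are still $O(u)$. So the claim follows from \eqref{m1}. Put $L_0=u^{17/16}$.

\emph{The case $n=1$.} By symmetry let $x>0$. If $v>0$, then $\varrho\ge L/2$ on regular paths, and \eqref{sums} gives \eqref{goal}. So let $v<0$, and let $y_k$ be the positions of the free flight. On regular paths $y_k$ decreases in each step by an amount in $[u/4,3u]$. Let $k_*$ be the first index with $y_{k_*}<0$, and put
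\[
F_1=|y_{k_*}|-y_{k_*-1},\qquad F_2=g\bigl(\min(|y_{k_*}|,y_{k_*-1})\bigr).
\]
The ideal chain changes sign exactly once in $\ell$ steps. By \eqref{J}, the sum of its terms $J$ is $aF_1+O(u^\kappa)$, and $g(\varrho)=F_2$.

Let $\ell_0=\lfloor u^{3/4}/20\rfloor$. On regular paths $y_{2\ell_0}>0$ and $y_\ell<-L_0$. We regard $F_1$ and $F_2$ as functions of $(y_k)_{2\ell_0\le k\le\ell}$, set to zero unless this sequence changes sign and has all its decrements in $[u/4,3u]$. Then $|F_1|\le3u$ and $F_2\le1$.

Subtract $\alpha\,(q_{12},q_{22})$ from each of $W^0_1,\dots,W^0_{\ell_0}$, and add it to each of the next $\ell_0$ signal noises. This increases every $y_k$ with $k\ge2\ell_0$ by $\alpha q_{22}\ell_0^2$. It changes the Gaussian law of the noises by $O(\alpha\sqrt{\ell_0})$ in total variation. So shifting the sequence by any $y\in[0,L_0]$ changes its law by $O(L_0\ell_0^{-3/2})=O(u^{-1/16})$. We may therefore replace $F_1$ and $F_2$ by their averages over $y\in[0,L_0]$, at a cost of $O(u^{15/16})$ and $O(u^{-1/16})$ respectively.

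The points $-y_k$ cut $[0,L_0]$ into $O(L_0/u)$ intervals. On each complete interval $F_1$ is odd about the midpoint, and the two incomplete intervals contribute $O(u^2)$ to its integral. So $F_1$ has average $O(u^2/L_0)=O(u^{15/16})$. The integral of $F_2$ over each interval is $O(u^{1/4})$, so its average is $O(u^{-3/4})$. This proves \eqref{goal}.

\emph{The case $n\ge2$.} By \eqref{sums} it suffices to show that $\PP(\varrho\le L_0)=O(u^{-1/16})$. On an enlarged space there are independent $\mathcal N(0,2q_{22}I_n)$ vectors $\Gamma_k$, each independent of the past, such that $v_{k+1}-v_k-\Gamma_{k+1}$ is parallel to $x_k$. On regular paths the angular momentum $\Lambda_k=x_k\wedge v_k$ thus satisfies
\[
\Lambda_{k+1}=\Lambda_k+x_k\wedge\Gamma_{k+1}+O(u^{1+\kappa}).
\]
Let $\bar x_k=x+kv$. On regular paths $|x_k-\bar x_k|=O(u^{3/2+\kappa})$ for $k\le\ell$. Apply Burkholder's inequality to the martingale $\sum_{i<k}(x_i-\bar x_i)\wedge\Gamma_{i+1}$, stopped at the first irregular step. It is $O(u^{15/8+2\kappa})$ outside a negligible event, and so
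\[
\Lambda_k=\Lambda_0+\sum_{i<k}\bar x_i\wedge\Gamma_{i+1}+O(u^2),\qquad k\le\ell .
\]
If $|x_k|\le L_0$, then $\Lambda_k=O(u^{33/16})$, and $k$ lies in the deterministic interval $\{i\le\ell:|\bar x_i|\le Cu^{3/2+\kappa}\}$. This interval has length $O(u^{1/2+\kappa})$, and its first point $k_0$ is at least $u^{3/4}/5$. Outside a negligible event, the terms with $k_0\le i<k$ contribute $O(u^{2+3\kappa})$. So $\varrho\le L_0$ forces
\[
\Lambda_0+\sum_{i<k_0}\bar x_i\wedge\Gamma_{i+1}=O(u^{33/16}).
\]
The left side is Gaussian. Since $|\bar x_i|\ge L/4$ for $i\le u^{3/4}/8$, one of its coordinates has standard deviation at least $cLu^{3/8}=cu^{34/16}$. The required bound follows.
\end{proof}

We can now average over many oscillations. For a state $z$ with large energy $h=H(z)$, put $u=\sqrt{2h}$ and $T=\lceil u^{3/2}\rceil$. Let $T^*$ be the minimum of $T$ and the first $k$ with $H(Z_k)\notin[h/2,2h]$.

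\begin{lem}\label{L5}
\textup{(i)} The event $\max_{k\le T}|H(Z_k)-h|>u^{9/5}$ is negligible.

\textup{(ii)} There is $\sigma^2=\sigma^2(z)\in[\sigma_-^2,\sigma_+^2]$ with the following property. If $f\in C^3([1,\infty))$ and $|f^{(i)}(y)|\le Ky^{\gamma-i}$ for $i=1,2,3$, then
\[
\E_zf(H(Z_{T^*}))-f(h)=T\bigl(\cA f(h)+O(h^{\gamma-1-1/40})\bigr),\qquad
\cA f(y)=-\lambda f'(y)+\tfrac13\sigma^2yf''(y).
\]
The implied constant depends on $f$ only through $K$ and $\gamma$.

\textup{(iii)} The expected number of $k<T^*$ with $|x_k-v_k|>h/(4a)$ is at least $T/7$.
\end{lem}

\begin{proof}
Let $\chi$ be the first $k$ such that block $k$ is irregular or $H(Z_k)\notin[h/2,2h]$. Let $k_1$ be the first $k$ with $|x_k|\le L$, and let $k_{i+1}$ be the first such $k\ge k_i+\ell$. The $i$-th \emph{passage} consists of the $\ell$ indices starting at $k_i$.

If $k_i<\chi$, then $u/2\le|v_{k_i}|\le2u$. By \eqref{sep}, the starts before $\chi$ are at least $u^{1-2\kappa}$ apart, and those other than $0$ satisfy $|x_{k_i}|\ge L/2$. So there are $O(u^{1/2+2\kappa})$ passages before $T\wedge\chi$. Each contributes $O(u)$ to $\sum|\Delta(Z_k)|$, and therefore
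\begin{equation}\label{driftsum}
\sum_{k<T\wedge\chi}|\Delta(Z_k)|=O(u^{3/2+2\kappa}).
\end{equation}
Write $H(Z_k)-h=M_k+\sum_{i<k}\Delta(Z_i)$. Up to $\chi$, the increments of the martingale $M$ have conditional $L^p$ norms $O(u)$. By Burkholder's inequality, $\max_{k\le T\wedge\chi}|M_k|\le u^{7/4+\kappa}$ outside a negligible event. With \eqref{driftsum}, this shows that $\chi\le T$ is negligible, and proves (i). In particular we may replace $T^*$ by $T$.

Apply Lemma~\ref{L4} at each start $k_i\in(0,T\wedge\chi)$. A passage starting at $0$, and one that extends beyond $T$, cost $O(u)$ each. Hence
\begin{equation}\label{mean}
\E H(Z_T)-h=-\lambda T+O\bigl(Tu^{-5/16}+u+u^{1/2+2\kappa}u^{15/16}\bigr)=T\bigl(-\lambda+O(u^{-1/20})\bigr).
\end{equation}

Only $O(u^{5/4+2\kappa})$ indices belong to passages. So the errors in \eqref{m2} and \eqref{m3} sum to $O(u^{13/4+2\kappa})$, which is $O(Tu^{9/5})$. Since $\ip{x_T}{v_T}-\ip xv=O(u^3)$, summing \eqref{m3} gives
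\[
\E\sum_{k<T}\bigl(|v_k|^2-a|x_k|\bigr)=O(Tu^{9/5}).
\]
By (i), $\E\sum_{k<T}(\frac12|v_k|^2+a|x_k|)=Th+O(Tu^{9/5})$. Consequently
\begin{equation}\label{virial}
\E\sum_{k<T}|v_k|^2=\tfrac23Th+O(Tu^{9/5}),\qquad
\E\sum_{k<T}a|x_k|=\tfrac23Th+O(Tu^{9/5}).
\end{equation}
Define $\sigma^2$ as the ratio of $\E\sum_{k<T}\ip{v_k}{\Sigma(x_k)v_k}$ to $\E\sum_{k<T}|v_k|^2$. It lies in $[\sigma_-^2,\sigma_+^2]$ by \eqref{cov}. From \eqref{m2}, \eqref{driftsum} and \eqref{virial} we get
\[
\E\bigl(H(Z_T)-h\bigr)^2=\E M_T^2+O(u^{13/4+3\kappa})=\tfrac23\sigma^2Th+O(Tu^{9/5}).
\]
By (i), $\E|H(Z_T)-h|^3=O(u^{27/5})=O(Th^2u^{-1/10})$. Taylor's formula and \eqref{mean} now give (ii).

For $k<T^*$ we have $a|x_k|\le2h$ and $|v_k|\le2u$. By \eqref{virial}, the expected number of such $k$ with $a|x_k|>h/3$ is at least $(1/6-o(1))T$. This gives (iii).
\end{proof}

We are ready to prove Theorem~\ref{T1}.

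\begin{proof}[Proof of Theorem~\ref{T1}]
Iterating the stopping time $T^*$ defines a \emph{skeleton} of $(Z_k)$. We denote its energies by $h_i$, and the corresponding values of $T$ by $T_i$. Put $\delta=1/50$, and note that
\begin{equation}\label{power}
\cA y^\gamma=\gamma\bigl(-\lambda+\tfrac13(\gamma-1)\sigma^2\bigr)y^{\gamma-1}.
\end{equation}
Since $\delta<1/40$, a bound $\pm\cA f(y)\ge cy^{\gamma-1-\delta}$ dominates the error in Lemma~\ref{L5}(ii) at high energy. We fix a level $h_*$ above which this holds for all the functions used here and in the next proof.

Let $\cC$ be the set of collapsed configurations with $H\le h_*$, and let $S=\inf\{t\ge1:e_t\in\cC\}$. By the definition of $T^*$, the chain cannot enter $\cC$ before the skeleton enters $\{H\le2h_*\}$. We measure configurations by
\[
\|e\|=1+\max_i\bigl(|[e^i]_1|+|[e^i]_2|^2\bigr).
\]
This is comparable to $H$ on collapsed configurations. From any $e$, we have $\|e_t\|\le C\zeta^2\|e\|$ for $t\le\tau$.

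(i) Take $f(y)=y$, whose drift above $h_*$ is at most $-\lambda T/2$. From energy $h$, the sum of the $T_i$ before the skeleton enters $\cC$ thus has mean at most $2h/\lambda$. The blocks have bounded conditional mean length. Allowing for the first collapse, we obtain
\begin{equation}\label{ES}
\E_eS\le C\|e\|\qquad\text{for all }e,
\end{equation}
and the same bound for the expected number of blocks before the skeleton enters $\cC$. Since $\cC$ is small, the chain is positive Harris recurrent.

(iii) If $3\lambda\ge-\sigma_-^2$, take $f(y)=\log y-y^{-\delta}$. Then $\cA f(y)\le-cy^{-1-\delta}$. Until the skeleton enters $\cC$, $f(h_i)$ is a supermartingale bounded below. So, up to that time, $\sup_ih_i$ and $\sum_iT_ih_i^{-1-\delta}$ are almost surely finite. The skeleton therefore enters $\cC$ almost surely, from every starting point.

If $3\lambda<-\sigma_+^2$, take $f(y)=y^{-\delta'}$, where $\delta'>0$ satisfies $3\lambda+(1+\delta')\sigma_+^2<0$. Then $f(h_i)$ is a supermartingale above $h_*$. From $h\ge4h_*$, the skeleton enters $\{H\le2h_*\}$ with probability at most $2^{-\delta'}$. Now apply Lemma~\ref{L3}(ii).

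(ii) Let $\lambda$ be arbitrary, and put $\gamma=1+3\max(\lambda,0)/\sigma_-^2$. We claim that any invariant probability measure $\pi$ satisfies
\begin{equation}\label{lowtail}
\pi(|\bar e|>s)\ge c\,s^{1-\gamma},\qquad s\ge1 .
\end{equation}
For $\lambda\le0$ we have $\gamma=1$, and \eqref{lowtail} is impossible. So (ii) follows from the claim and Lemma~\ref{L3}(i).

Take $f(y)=y^\gamma-y^{\gamma-\delta}$. It is increasing, and $\cA f(y)\ge cy^{\gamma-1-\delta}$ by \eqref{power}. Let $\psi$ be smooth and nondecreasing, with $\psi(y)=y$ on $[0,1]$ and $\psi$ constant on $[2,\infty)$. For large $s$ put $f_s=s^\gamma\psi(f/s^\gamma)$. This function equals $f$ on $[1,s]$, is constant on $[4s,\infty)$, and satisfies the hypothesis of Lemma~\ref{L5}(ii) uniformly in $s$. Its drift along the skeleton is therefore nonnegative for $h_*\le h<s$. For $h\ge s$ the drift is at least $-CTs^{\gamma-1}$, by Lemma~\ref{L5}(ii) if $h\le8s$, and by Lemma~\ref{L5}(i) if $h>8s$.

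Choose $h'$ with $f(h')\ge f(2h_*)+1$, and let $U$ be the set of collapsed configurations with $h'\le H\le2h'$. Start from a point of $U$ from which $S<\infty$ almost surely. Stop the skeleton at the first index $\theta$ with $h_\theta\le2h_*$. Optional stopping for the bounded function $f_s$ gives
\[
1\le Cs^{\gamma-1}\,\E\sum_{i<\theta}T_i\one_{\{h_i\ge s\}}.
\]
In a collapsed configuration $\bar e=x-v$. By Lemma~\ref{L5}(iii), the expected number of times $t<S$ with $|\bar e_t|>s/(4a)$ is thus at least $cs^{1-\gamma}$.

An irreducible chain with an invariant probability measure is recurrent, and satisfies Kac's formula \cite[Theorem~10.4.9]{MT}:
\begin{equation}\label{kac}
\pi(B)=\int_\cC\pi(de)\,\E_e\sum_{t=0}^{S-1}\one_B(e_t).
\end{equation}
We have $\pi(U)>0$ by Lemma~\ref{L1}(ii). So the excursions in \eqref{kac} are almost surely finite, and they visit $U$ with positive probability. The strong Markov property at the first such visit gives \eqref{lowtail}.
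\end{proof}

We continue with the proof of Theorem~\ref{T2}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\alpha=1+\beta$ and $f(y)=y^\alpha+y^{\alpha-\delta}$. By \eqref{power}, $\cA f(y)\le-cy^{\alpha-1-\delta}$, so $f(h_i)$ is a supermartingale until the skeleton enters $\cC$. We claim that
\begin{equation}\label{max}
\PP_e\Bigl(\max_{t\le S}\|e_t\|>s\Bigr)\le C(\|e\|/s)^\alpha .
\end{equation}
We may assume $s\ge\|e\|$. The claimed bound holds up to the first collapse, because $\zeta$ is light. For a small constant $c_1$, it also bounds the probability that the skeleton exceeds $c_1s$ before entering $\cC$. If this does not happen, all the remaining blocks start from energy at most $2c_1s$. Such a block reaches $\|e_t\|>s$ only if $\zeta_k\ge c\sqrt s$, which has conditional probability $O(s^{-\alpha-1})$. The expected number of these blocks is $O(s)$, and \eqref{max} follows.

Let $O_j$ be the number of $t\in[0,S)$ with $2^j\le\|e_t\|<2^{j+1}$. From any point of this shell, $\E O_j\le C2^j$ by \eqref{ES}. Iterating Markov's inequality with the strong Markov property, and using \eqref{max} for the first entrance, we obtain
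\begin{equation}\label{shell}
\PP_e(O_j>y)\le C(\|e\|2^{-j})^\alpha\exp(-cy2^{-j}),\qquad y\ge0 .
\end{equation}
Thus $\E_eO_j\le C2^{-j\beta}$ for $e\in\cC$, and \eqref{kac} gives $\pi(\|e\|>s)\le Cs^{-\beta}$. Together with \eqref{lowtail}, this proves (i).

If $S>t$ and the maximum in \eqref{max} is at most $t$, then $O_j>c(2^jt)^{1/2}$ for some $j$ with $2^j\le t$. Summing \eqref{shell} over these $j$ gives
\begin{equation}\label{Stail}
\PP_e(S>t)\le C(\|e\|/t)^\alpha .
\end{equation}

We now pass to the regeneration time $R$. The stretch from the start of one attempt to the start of the next consists of at most three successive excursions from $\cC$. Given the past, its length and its maximum therefore obey \eqref{Stail} and \eqref{max}. The $i$-th stretch is needed with probability $(1-p_0)^{i-1}$. Allotting time $t/(2i^2)$ to it and summing over $i$, we find, both under $\PP_e$ and under $\PP_\nu$,
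\[
\PP(R>t)\le Ct^{-\alpha},\qquad \PP\Bigl(\max_{k\le R}\|e_k\|>s\Bigr)\le Cs^{-\alpha}.
\]
So $\PP(\|e_k\|>s,\,R>k)\le C\max(k,s)^{-\alpha}$. For $0\le p<\beta$, integration gives
\begin{equation}\label{Gk}
\E\bigl[\|e_k\|^p;\,R>k\bigr]\le C(1+k)^{p-\alpha}.
\end{equation}

We use the following form of the renewal theorem; see \cite{Ro} and \cite[Theorem~1.1]{Go}. If an aperiodic law on the positive integers has mean $\mu$ and tail $O(j^{-\alpha})$ with $\alpha>1$, then its renewal sequence is $1/\mu+O(j^{1-\alpha})$. Convolving with the law of the delay gives $r_j=1/\mu+O(j^{1-\alpha})$. Subtracting \eqref{pi} from \eqref{renew} and using \eqref{Gk}, we obtain
\[
\int\|\cdot\|^p\,d\bigl|P^t(e,\cdot)-\pi\bigr|
\le C\sum_{j=1}^tj^{1-\alpha}(1+t-j)^{p-\alpha}+C\sum_{k\ge t}k^{p-\alpha}\le Ct^{p-\beta}.
\]
The case $p=0$ is the total variation bound. For $p\ge1$, recall that $\mathcal W_p(\mu_1,\mu_2)^p\le2^{p-1}\int|e|^p\,d|\mu_1-\mu_2|$ \cite[Theorem~6.15]{Vi}. Since $|e|\le C\|e\|$, this proves (ii).

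For (iii), first let $n=1$. At most $t+1$ excursions begin by time $t$, so \eqref{max} gives $\PP_e(|\bar e_t|>s)\le Cts^{-1-\beta}$. Take $s=Kt$ with $K$ large. By (i),
\[
\pi(|\bar e|>2s)-\PP_e(|\bar e_t|>s)\ge cs^{-\beta}.
\]
Under any coupling of the two laws, the values of $\bar e$ therefore differ by at least $s$ with probability at least $cs^{-\beta}$. Both lower bounds follow.

For general $n$ we have $|\bar e_t|\le Ct^2(1+\max_{k\le t,\,i}|W^i_k|)$. So $\PP_e(|\bar e_t|>t^3)$ decays faster than any power of $t$, while $\pi(|\bar e|>t^3)\ge ct^{-3\beta'}$.
\end{proof}

Finally, we prove Theorem~\ref{T3}.

\begin{proof}[Proof of Theorem~\ref{T3}]
It suffices to find, for all $z$ in a nonempty open set, a stopping time $\theta$ of the ideal chain such that
\begin{equation}\label{crit}
\PP(\theta<\infty)+C_0\,\E\sum_{k<\theta}g(x_k)\le\tfrac12 .
\end{equation}
Indeed, by Lemma~\ref{L2}, with probability at least $1/2$ the two chains then agree for ever and $\sum_kg(x_k)<\infty$. On this event $|x_k|\to\infty$, and Lemma~\ref{L3}(ii) applies. Throughout we put $D=d-\frac12$, and use
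\[
(A^k)_{ij}=\frac{k^{j-i}}{(j-i)!}+O(k^{j-i-1}),\qquad i<j,\quad k\ge1 .
\]

(i) Write $z_t=A(z_{t-1}+U_t)$. The $U_t$ are uniformly sub-Gaussian. Since $q_{1d}=0$, each $[U_t]_d$ is $\mathcal N(0,2q_{dd}I_n)$ and independent of the past. Fix a large $k$. For $0\le l\le k$, let $p_l$ be the first space coordinate of $[A^lz_{k-l}]_1$; thus $|p_0|\le|x_k|$. For $l'<l$,
\[
p_{l'}=p_l+G_{l,l'}+O\Bigl(l^{d-1}\max_{t\le k}|U_t|\Bigr),
\]
where $G_{l,l'}$ collects the contributions of $[U_t]_d$ for $k-l<t\le k-l'$. It is a centered Gaussian variable, independent of the past up to step $k-l$. Its standard deviation is $O(l^D)$, and is at least $cl^D$ if $l$ is large and $l'\le l/2$.

Put $\eta=1/20$. We claim that, uniformly in $z$,
\begin{equation}\label{anti}
\PP(|p_0|\le y)\le Ck^{\eta}\,y\,k^{-D}\qquad\text{for }k^\eta\le y\le k^D .
\end{equation}
Define $l_0=k$ and $l_{i+1}=\lceil l_i^{(d-1)/D}\rceil$. Let $i_*$ be the first $i\ge1$ with $l_i^D\le y$. It is bounded by a constant $i_{\max}$, and we put $\eta'=\eta/i_{\max}$ and $y_i=\max(l_i^D,y)$. Outside an event which is negligible in $k$, we have $\max_{t\le k}|U_t|\le k^{\eta'}$ and $|p_0-p_{l_i}|\le Ck^{\eta'}l_i^D$ for all $i\le i_*$. Since $l_{i-1}^{d-1}\le y_i$, the inequality $|p_0|\le y$ then implies
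\[
\bigl|p_{l_{i-1}}+G_{l_{i-1},l_i}\bigr|\le Ck^{\eta'}y_i,\qquad i=1,\dots,i_* .
\]
The $i$-th of these events is determined by step $k-l_i$. Its conditional probability at step $k-l_{i-1}$ is at most $Ck^{\eta'}y_i/l_{i-1}^D$. The product of these bounds telescopes to \eqref{anti}.

Summing \eqref{anti} over dyadic values of $y$ gives $\E g(x_k)\le Ck^{2\eta-3D/4}$. This is summable, because $3D/4\ge9/8$. For fixed $k$, $\E g(x_k)\to0$ as $|x_0|\to\infty$ with the other components of $z$ bounded. So \eqref{crit} holds with $\theta=\infty$ on a suitable open set.

(ii) Here $a<0$. Let $|[z]_j|<1$ for $j\ge2$. The free flight has position $x_0+|a|k^d/d!+O(k^{d-1})$, plus a noise term which is almost surely $O(k^{d-1/3})$. So there is $K$ such that, with probability at least $3/4$, its position exceeds $x_0-K+ck^d$ for all $k$. Let $\theta$ be the first step at which this fails. For large $x_0$, the ideal chain is the free flight up to $\theta$. Also $\sum_kg(x_0-K+ck^d)\to0$ as $x_0\to\infty$, because $3d/4>1$. This gives \eqref{crit}.

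(iii) By (i) and (ii) we may assume that $a>0$. Call $z$ \emph{admissible at scale} $\rho>0$ if $[z]_d=a\rho$, $0<[z]_1<\rho^{D}$, and
\[
\frac{a}{2d\cdot d!}<\frac{[z]_j}{\rho^{\,d+1-j}}<8a,\qquad 1<j<d .
\]
We show that for large $\rho$, at the next change of sign, $-z$ is very likely to be admissible at a scale $\rho'\ge3\rho/2$.

Consider the polynomial
\[
p(t)=\sum_{j=2}^d\frac{[z]_j\,t^{j-1}}{(j-1)!}-\frac{at^d}{d!}.
\]
It has a single positive root $t_*$, and $d\rho\le t_*\le C\rho$. The positive terms have degree at most $d-1$. So $|p(t)|\ge at^{d-1}|t_*-t|/d!$ for $t>0$, and $p(t)$ has the sign of $t_*-t$. At $t_*$ the positive terms sum to $at_*^d/d!$. Differentiating term by term, we get
\begin{equation}\label{der}
\frac id\cdot\frac{a\,t_*^{d-i}}{(d-i)!}\le-p^{(i)}(t_*)\le\frac{a\,t_*^{d-i}}{(d-i)!},\qquad 1\le i\le d-1 .
\end{equation}
In particular, $\rho_0=-p^{(d-1)}(t_*)/a$ lies in $[(d-1)t_*/d,\,t_*]$. Hence $\rho_0\ge(d-1)\rho\ge2\rho$; this is where $d\ge3$ is needed. By \eqref{der}, the ratios $-p^{(i)}(t_*)/\rho_0^{d-i}$ lie in $[a/(d\cdot d!),\,4a]$.

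Except with probability $O(1/\rho)$, the free flight satisfies
\begin{equation}\label{tube}
|\varepsilon_k|\le\rho,\qquad\bigl|[z_k]_{i+1}-p^{(i)}(k)\bigr|\le C\rho^{\,d-i-1/3}\qquad(0\le i<d,\ 1\le k\le2t_*).
\end{equation}
Assume \eqref{tube}. Then $x_{k+1}-x_k=p'(k)+O(\rho^{d-4/3})$. For a small constant $c_2$, this is at least $c\rho^{d-1}$ when $k\le c_2\rho$. So $x_k\ge c\rho^{d-1}$ for $1\le k\le c_2\rho$. By the lower bound on $|p|$, the first change of sign occurs at a step $k_*=t_*+O(\rho^{2/3})$. At that step $|x_{k_*}|=O(\rho^{d-1})$, and
\[
[z_{k_*}]_{i+1}=p^{(i)}(t_*)\bigl(1+O(\rho^{-1/3})\bigr),\qquad 1\le i<d .
\]
So $-z_{k_*}$ is admissible at a scale $\rho'\ge3\rho/2$.

On \eqref{tube}, the steps $1\le k\le c_2\rho$ contribute $O(\rho^{1-3(d-1)/4})=O(\rho^{-1/2})$ to $\sum g(x_k)$. For $c_2\rho<k\le2t_*$, the position of the free flight contains an independent Gaussian term, coming from $W^0$, with standard deviation at least $c\rho^D$. Hence $\E g(x_k)=O(\rho^{-3D/4})$, and these steps contribute $O(\rho^{-1/2})$ in expectation.

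The ideal chain is symmetric under $z\mapsto-z$, so the argument can be repeated after each change of sign. Let $\theta$ be the first step at which \eqref{tube} fails for the current flight. The scales grow geometrically, so the left side of \eqref{crit} is at most $C_0g(x_0)+C\rho^{-1/2}$. Thus \eqref{crit} holds on the open set of admissible states with $x_0>\rho$ and $\rho$ large.
\end{proof}

\section{Examples}\label{S3}

The values of $m_N$ and $\omega_N$ for $N\le20$ used below are tabulated in \cite{Te}.

\subsection{The integrated Wiener process}

If the acceleration is continuous white noise, then in suitable units $(q_{11},q_{12},q_{22})=(\frac13,\frac12,1)$, whatever the sampling interval. By Theorem~\ref{T1}, the error is positive recurrent if, and only if,
\[
m_N^2+\tfrac34(1-\omega_N)>2n .
\]
For $n=1$, the ratio $\beta=3\lambda/\sigma_+^2$ equals $6m_N^2/(5+3\omega_N)-3/2$, and takes the following values.
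\[
\begin{array}{c|ccccccc}
N&2&3&4&5&6&10&20\\\hline
\beta&-1.23&-0.86&-0.52&-0.22&0.04&0.85&2.09
\end{array}
\]
So the error is transient for $N=2$, null recurrent for $N=3,4,5$, and first becomes positive recurrent at $N=6$. As $N\to\infty$, $\beta\sim\frac{12}5\log N$. For $n=2$, the left side of the criterion is $3.94$ at $N=19$ and $4.03$ at $N=20$, which is the least admissible value. In dimension $n$ the least value is $e^{n+o(n)}$.

\subsection{Piecewise constant acceleration}

Here $(q_{11},q_{12},q_{22})=(\frac14,\frac12,1)$, and $Q$ has rank one. The criterion becomes $m_N^2+1-\omega_N>2n$. It is first met at $N=6$ for $n=1$, and at $N=18$ for $n=2$. On the line, $\beta\sim3\log N$.

\subsection{Local linear trend and constant acceleration}

The local linear trend model \cite{Harvey} has $d=2$ and diagonal $Q$. By Theorem~\ref{T3}(i), the filter loses track almost surely for all $N$ and $n$. By Theorem~\ref{T3}(iii), the same holds for the scalar constant acceleration model, $d=3$, for every admissible $Q$.

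\subsection{Random walk}

For $d=1$, Lemma~\ref{L2} and \eqref{ideal} give $\E_z|Z_1|-|z|\to-m_N\sqrt{q_{11}}$ as $|z|\to\infty$. The blocks have bounded mean length, so Foster's criterion shows that the error is positive Harris recurrent for all $N\ge2$ and all $n$. The dependence of the threshold on the dimension is therefore caused by the unobserved velocity.

\section{Concluding remarks}\label{S4}

Our results hold for fixed $N$, and the constants are not uniform in $N$. In the constant velocity model with $q_{12}>0$, we have not shown that the stationary particle approximation converges to the Kalman filter as $N\to\infty$. This would require control of errors of order $\sqrt{\log N}$, at which many proposals survive the resampling.

For $n\ge2$, the variance $\sigma^2(z)$ in Lemma~\ref{L5} depends on the shape of the orbit. This does not affect the threshold $\lambda=0$. It is the reason why we locate the tail exponent only in $[\beta,\beta']$, and why a gap remains in Theorem~\ref{T1}(iii). For $n\ge2$ we have also not treated $q_{1d}<0$, or $d\ge3$ with $q_{1d}>0$.

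\begin{thebibliography}{99}

\bibitem{An} D.~V. Anosov, On stability of equilibrium states of relay systems, \emph{Avtomat. i Telemekh.} 20 (1959), 135--149.

\bibitem{BLK} Y.~Bar-Shalom, X.~R. Li and T.~Kirubarajan, \emph{Estimation with Applications to Tracking and Navigation}, Wiley, 2001.

\bibitem{Be} H.-G. Beyer, \emph{The Theory of Evolution Strategies}, Springer, 2001.

\bibitem{BLB} P.~Bickel, B.~Li and T.~Bengtsson, Sharp failure rates for the bootstrap particle filter in high dimensions, \emph{IMS Collections} 3 (2008), 318--329.

\bibitem{CDM} M.~Caffarel, P.~Del Moral and L.~de Montella, On the mathematical foundations of diffusion Monte Carlo, arXiv:2402.04642.

\bibitem{DMG} P.~Del Moral and M.~Gerber, A perturbation theory for Feynman--Kac models and their particle interpretations, arXiv:2610.21587.

\bibitem{DG} P.~Del Moral and A.~Guionnet, On the stability of interacting processes with applications to filtering and genetic algorithms, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 155--194.

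\bibitem{DMO} R.~Douc, E.~Moulines and J.~Olsson, Long-term stability of sequential Monte Carlo methods under verifiable conditions, \emph{Ann. Appl. Probab.} 24 (2014), 1767--1802.

\bibitem{Ge} M.~Gerber, Safety of particle filters: some results on the time evolution of particle filter estimates, arXiv:2503.21334.

\bibitem{GSS} N.~J. Gordon, D.~J. Salmond and A.~F.~M. Smith, Novel approach to nonlinear/non-Gaussian Bayesian state estimation, \emph{IEE Proc. F} 140 (1993), 107--113.

\bibitem{Go} S.~Gou\"ezel, Sharp polynomial estimates for the decay of correlations, \emph{Israel J. Math.} 139 (2004), 29--65.

\bibitem{Ha} M.~Hairer, How hot can a heat bath get?, \emph{Comm. Math. Phys.} 292 (2009), 131--177.

\bibitem{Harvey} A.~C. Harvey, \emph{Forecasting, Structural Time Series Models and the Kalman Filter}, Cambridge University Press, 1989.

\bibitem{HC} K.~Heine and D.~Crisan, Uniform approximations of discrete-time filters, \emph{Adv. in Appl. Probab.} 40 (2008), 979--1001.

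\bibitem{KLSV} J.~Karjalainen, A.~Lee, S.~S. Singh and M.~Vihola, On the forgetting of particle filters, arXiv:2309.08517.

\bibitem{La} J.~Lamperti, Criteria for the recurrence or transience of stochastic process. I, \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem{Ly} \emph{A Lyapunov approach to uniform-in-time estimates for Feynman--Kac particle models}, preprint, arXiv:2612.36283.

\bibitem{MPW} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous Random Walks}, Cambridge University Press, 2017.

\bibitem{MT} S.~Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{MTY} P.~Mykland, L.~Tierney and B.~Yu, Regeneration in Markov chain samplers, \emph{J. Amer. Statist. Assoc.} 90 (1995), 233--241.

\bibitem{OR} N.~Oudjane and S.~Rubenthaler, Stability and uniform particle approximation of nonlinear filters in case of non ergodic signals, \emph{Stoch. Anal. Appl.} 23 (2005), 421--448.

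\bibitem{Ro} B.~A. Rogozin, An estimate of the remainder term in limit theorems of renewal theory, \emph{Theory Probab. Appl.} 18 (1973), 662--677.

\bibitem{SAP} N.~Sandri\'c, A.~Arapostathis and G.~Pang, Subexponential upper and lower bounds in Wasserstein distance for Markov processes, \emph{Appl. Math. Optim.} 85 (2022).

\bibitem{Te} D.~Teichroew, Tables of expected values of order statistics and products of order statistics for samples of size twenty and less from the normal distribution, \emph{Ann. Math. Statist.} 27 (1956), 410--426.

\bibitem{vH} R.~van Handel, Uniform time average consistency of Monte Carlo particle filters, \emph{Stochastic Process. Appl.} 119 (2009), 3835--3861.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{Wh} N.~Whiteley, Stability properties of some particle filters, \emph{Ann. Appl. Probab.} 23 (2013), 2500--2537.

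\end{thebibliography}

\end{document}
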